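# Approximately Stable and Approximately Truthful Matchings for Both Sides of Any Market (via Random Quotas)

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a polynomial-time matching mechanism in which truthful reporting is an $\eta$-approximate dominant strategy for every student *and every school*. It needs no assumption on preferences, capacities, or the size of the market. Each agent has one position closed with probability at most $\alpha$. In the market that remains, no agent is in more than $3/(\alpha\eta)$ blocking pairs per unit of capacity. For every fixed $\eta<1/2$, this trade-off between closed positions and blocking pairs is optimal up to a constant factor. The main tool is a single random quota shared by a whole side of the market, which hides the influence of any one agent on the other side. We also give a variant that is exactly truthful for students, and a variant that sets aside only seats.

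## 1 Introduction

Consider a market in which $n$ students and $m$ schools rank one another. Deferred acceptance finds a stable matching [GS62], and when students propose, no student gains by misreporting [DF81, Rot82]. Schools have no such guarantee. No stable mechanism is truthful for both sides, even with one seat per school [Rot82]. With larger capacities, no stable mechanism is truthful for the schools alone [Rot85], and schools can also profit by withholding seats [Sön97].

The usual response is to assume that the market is large and its preferences are random, and to show that few agents can then manipulate it [IM05, KP09, Lee17]. Kannan, Morgenstern, Roth and Wu [KMRW15] proposed a different goal: allow worst-case preferences, protect every agent, and pay by relaxing stability. Using differential privacy, they obtained approximately school-optimal matchings that are approximately truthful for students, provided that capacities grow at least like $\sqrt m$.

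Their result leaves the central obstruction in place, since it gives no incentive guarantee to schools. A school with many seats can move many students, so its report is hard to hide. If schools have few seats, the capacity condition fails.

We show that the goal can be reached for both sides at once, in every market. The number of blocking pairs per position depends only on the two approximation parameters, and not on the size of the market.

### 1.1 Our Results and Techniques

Each agent $v$ has a strict list of acceptable partners and $C_v\ge1$ *positions*. In school choice, students have one position each. Our main theorem allows arbitrary capacities on both sides.

**Definition 1.** A *matching* is a set of student–school pairs in which each agent $v$ appears at most $C_v$ times. It is *individually rational* if matched agents list each other. A pair outside the matching *blocks* it if the two agents list each other, and each has either an empty position or a partner that it likes less than the other.

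**Definition 2 (Approximate Stability).** A mechanism is *$(\alpha,B)$-stable* if, on every input, it outputs an individually rational matching and declares some empty positions *closed*, so that:

1. (Few Closed Positions) Each agent has at most one closed position, and has one with probability at most $\alpha$.
2. (Few Blocking Pairs) Once the closed positions are deleted, each agent $v$ is in at most $B\,C_v$ blocking pairs, with certainty.

A mechanism is *$\eta$-truthful* for $v$ if no misreport raises the expected utility of $v$ by more than $\eta$ per position. This must hold for every additive utility that is consistent with the agent's list and values each partner at most $1$. Misreports may include understating capacity.

**Theorem 1 (Informal).** *For all $\alpha,\eta\in(0,1]$, every market has an $\big(\alpha,\frac{3}{\alpha\eta}\big)$-stable mechanism that is $\eta$-truthful for every agent on both sides.*

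**Remark 1.** One may prefer to count all blocking pairs, including those at closed positions. A student with one position is then in at most $3/(\alpha\eta)+2\alpha m$ of them in expectation. Taking $\alpha=\min\{1,1/\sqrt{\eta m}\}$ gives at most $5\sqrt{m/\eta}$, a bound that is trivial when $\eta m<1$. So the gain from lying and the fraction of pairs that block can both be $O(m^{-1/3})$.

Both relaxations in Definition 2 are needed, and Theorem 1 trades them off at the right rate.

**Theorem 2 (Informal).** *Fix $\eta<1/2$ and an integer $B\ge 0$. In all sufficiently large one-to-one markets, an $(\alpha,B)$-stable mechanism that is $\eta$-truthful for both sides must have $\alpha=\Omega(1/(B+1))$.*

The threshold $1/2$ is sharp. In a one-to-one market, a coin flip between the two versions of deferred acceptance is exactly stable and $\frac12$-truthful.

When students have one position each, we can strengthen their guarantees in either of two ways.

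**Theorem 3 (Informal).** *There is a mechanism that is exactly truthful for students and $\eta$-truthful for schools. It excludes each student with probability at most $\alpha$. The remaining students are in $O(n/(\alpha\eta))$ blocking pairs in total, in expectation.*

**Theorem 4 (Informal).** *If all school capacities are within a constant factor of each other, there is a mechanism that is $\eta$-truthful for both sides and excludes no student. It publishes admission thresholds. Each school that turns away an acceptable student leaves at most an $\alpha$ fraction of its seats empty in expectation. Each student, in expectation, prefers only $O(1/(\alpha\eta))$ of the schools that admit her to her assignment.*

**Techniques.** Our main mechanism first computes a stable matching in a market where every capacity is multiplied by about $D=O(1/(\alpha\eta))$, but each pair may still be used only once. It then splits this matching into $D$ feasible matchings and outputs one at random.

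In the enlarged market, even a very large school takes up at most one unit of any student's quota. Its entire influence is therefore dominated by lowering *every* student's quota by one. We lower all these quotas by the same random amount. The offers that a school receives are monotone in this amount, so its possible gains form a telescoping sum. The same argument applies to students.

## 2 Related Work

### 2.1 Incentives in Stable Matching

Immorlica and Mahdian [IM05] show that few agents can manipulate when one side has short random lists. Kojima and Pathak [KP09] extend this to many-to-one markets. Lee [Lee17] treats random cardinal utilities, and Ashlagi, Kanoria and Leshno [AKL17] treat unbalanced uniformly random markets. These results keep exact stability and rely on a distribution over preferences.

| Reference | Assumptions | Incentives | Stability |
|---|---|---|---|
| [IM05, KP09] | Short random lists, large market | Few schools can gain | Exact |
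| [Lee17] | Random utilities, large market | Most agents gain little | Exact |
| [KMRW15] | Capacities $\tilde\Omega(\sqrt m/(\alpha\eta))$ | Every student gains at most $\eta$ | An $\alpha$ fraction of seats empty |
| Theorem 1 | None | Every agent gains at most $\eta$ per position | $(\alpha,3/(\alpha\eta))$-stable |

The notion of stability in [KMRW15] forbids all blocking pairs with filled seats. Appendix B shows that this rules out truthfulness for schools at arbitrarily large capacities. Our mechanisms do not aim at the school optimality or the differential privacy achieved in that paper.

Counting blocking pairs is a standard measure of instability [EH08, FKPS10, OR15], and Glitzner and Manlove [GM26] study the maximum count per agent. The trade-off with two-sided truthfulness has been explored with neural networks [RFL+21] and with linear programs for small markets [Sug25]. Kuwahara and Sugano [KS26] show that individual rationality and weak *group* strategyproofness on both sides force nearly all pairs to block in the worst case. We know of no published mechanism that makes gains small on both sides, for worst-case preferences, with a bound on blocking pairs per agent that is independent of the market size.

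### 2.2 Insensitivity as a Tool for Truthfulness

McSherry and Talwar [MT07] introduced the use of insensitivity, in the form of differential privacy, to obtain approximate truthfulness. We need much less than privacy, because we protect only one monotone statistic of one agent's options at a time. This is closer to the marginal privacy of [KMRR15]. Our shared random quota resembles the shared noisy threshold of the sparse vector technique [DNR+09].

Azevedo and Leshno [AL16] show that continuum markets have a unique stable matching for generic capacities, which is a qualitative precursor of our perturbation. Our enlarged market is a stable allocation problem in the sense of Baïou and Balinski [BB02]. We analyze it with the fixed-point approach of [Ada00, Fle03, HM05].

## 3 Preliminaries

### 3.1 Matching Markets and Truthfulness

Let $A$ be the set of students and $U$ the set of schools. An agent $v$ reports a list and a capacity between $1$ and $C_v$. We write $\mu(v)$ for its set of partners in a matching $\mu$.

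A utility $w$ is *consistent* with the true list of $v$ if it takes values in $[0,1]$ on the list, is nonincreasing along the list, and is nonpositive off the list. The utility of a set of partners is the sum of their values.

**Definition 3.** A mechanism is *$\eta$-truthful* for $v$ if, for all reports of the other agents, every consistent $w$, and every misreport by $v$,
$$\mathbb E[w(\mu'(v))]\le \mathbb E[w(\mu(v))]+\eta\, C_v .$$
Here $\mu$ is the outcome when $v$ reports truthfully, and $\mu'$ is the outcome under the misreport.

For students with one position, this is the notion used in [KMRW15].

**Lemma 1.** *Suppose that $\mu(v)$ contains only partners on the true list of $v$, and that $\mathbb E|\mu'(v)\cap T|\le \mathbb E|\mu(v)\cap T|+\Delta$ for every prefix $T$ of that list, where $\Delta\ge0$. Then $\mathbb E[w(\mu'(v))]\le\mathbb E[w(\mu(v))]+\Delta$ for every consistent $w$.*

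*Proof.* The function $\max(w,0)$ is a nonnegative combination of indicators of prefixes, with total weight at most $1$. It equals $w$ on $\mu(v)$ and is at least $w$ on $\mu'(v)$. ∎

### 3.2 Offers and Menus

Fix the reported lists and an integer quota $q_v\ge0$ for each agent. We think of a set $P\subseteq A\times U$ as the offers made by students, and a set $S\subseteq A\times U$ as the offers made by schools. Each side responds to the other as follows:
$$\sigma_A(S)=\{(a,u): a \text{ lists } u,\text{ and fewer than } q_a \text{ schools } u'\succ_a u \text{ have } (a,u')\in S\},$$
$$\sigma_U(P)=\{(a,u): u \text{ lists } a,\text{ and fewer than } q_u \text{ students } a'\succ_u a \text{ have } (a',u)\in P\}.$$

Both maps reverse inclusion, so their compositions are monotone. Let $P^*$ be the least fixed point of $\sigma_A\circ\sigma_U$, and let $S^*=\sigma_U(P^*)$. Iterating from the empty set reaches $P^*$ within $nm$ steps. This iteration is a form of deferred acceptance. The map $\sigma_U$ is an order-reversing bijection between the fixed points of the two compositions, so $S^*$ is the greatest fixed point of $\sigma_U\circ\sigma_A$.

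The *menu* of an agent is the set of agents who make it an offer:
$$M_u=\{a:(a,u)\in P^*\},\qquad M_a=\{u:(a,u)\in S^*\}.$$
Let $H=P^*\cap S^*$. The fixed-point equations give the following property directly.

> **(★)** The neighbors of $v$ in $H$ are its $q_v$ favorite listed members of $M_v$, or all listed members if there are fewer.

We will also use a standard fact. If two monotone maps satisfy $\Phi(X)\subseteq\Psi(X)$ for all $X$, then their least fixed points are ordered in the same way, and so are their greatest fixed points. This follows by induction along the iteration from the empty set or from the full set.

## 4 Random Quotas Make Menus Insensitive

Fix integers $D\ge R\ge1$. Draw two *shortfalls* $r_A$ and $r_U$ independently and uniformly from $\{0,\dots,R-1\}$. Using the reported capacities, set
$$q_a=DC_a-r_A\quad(a\in A),\qquad q_u=DC_u-r_U\quad(u\in U).\tag{1}$$

We first show that the influence of any agent is bounded by one unit of the other side's shortfall.

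**Lemma 2.** *Fix an agent $j$, the shortfall of its side, and the reports of all other agents. Let $M^r_v$ denote the menus when $j$ makes an arbitrary report and the other side has shortfall $r<R$. Let $\bar M^r_v$, for $r\le R$, denote the menus when $j$ reports the empty list. Then*

- *$\bar M_v^{r+1}\subseteq M_v^r\subseteq \bar M_v^r$ for every $v$ on the same side as $j$, including $v=j$;*
- *$\bar M_v^{r}\subseteq M_v^r\setminus\{j\}\subseteq \bar M_v^{r+1}$ for every $v$ on the other side.*

*Proof.* Suppose that $j$ is a school. Write $\sigma_A^r$ for the students' map with shortfall $r$, and $\bar\sigma_U$ for the schools' map when $j$ lists nobody.

For every $P$, the set $\bar\sigma_U(P)$ is $\sigma_U(P)$ with the pairs at $j$ removed. Each student loses at most one offer in this way. Hence
$$\sigma_A^{r+1}(\bar\sigma_U(P))\subseteq\sigma_A^{r}(\sigma_U(P))\subseteq\sigma_A^{r}(\bar\sigma_U(P)).$$
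The least fixed points of these three maps therefore satisfy $\bar P^{r+1}\subseteq P^r\subseteq\bar P^r$, which is the first claim. Applying the order-reversing map $\bar\sigma_U$ gives the second.

If $j$ is a student, exchange the two sides and compare the greatest fixed points of the corresponding maps $\sigma_U\circ\sigma_A$. ∎

For an agent $v$ and a set $T$ of agents on the other side, define
$$G_v(T)=\frac1D\,\mathbb E\big[\min\{DC_v-r_v,\ |M_v\cap T|\}\big].$$
Here $r_v$ is the shortfall of the side of $v$, and $C_v$ is its *true* capacity. This quantity depends on the reports only through the menu $M_v$.

**Theorem 5.** *At any profile of reports, changing the report of one agent $j$ changes $G_v(T)$ by at most $C_v/R$ if $j$ is on the same side as $v$, including when $j=v$. Otherwise the change is at most $2C_v/R$.*

*Proof.* Condition on the shortfall of the side of $j$, and let $r$ be the other shortfall. The menus $\bar M^r_v$ do not depend on the report of $j$.

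Suppose that $v$ is on the same side as $j$. Then $r_v$ is fixed. Put
$$g(r)=\min\{DC_v-r_v,\ |\bar M_v^r\cap T|\}\in[0,DC_v].$$
By Lemma 2, under every report of $j$, the minimum in the definition of $G_v(T)$ lies in $[g(r+1),g(r)]$. So the change in $G_v(T)$ is at most
$$\frac1{DR}\sum_{r=0}^{R-1}\big(g(r)-g(r+1)\big)=\frac{g(0)-g(R)}{DR}\le\frac{C_v}{R}.$$

Now suppose that $v$ is on the other side, so that $r_v=r$. Put
$$g(r)=\min\{DC_v-r,\ |\bar M_v^r\cap T|\}\in[0,DC_v].$$
By Lemma 2, the minimum in the definition of $G_v(T)$ is at least $g(r)$ and at most
$$\min\{DC_v-r,\ |\bar M_v^{r+1}\cap T|+1\}=g(r+1)+1.$$
The sum again telescopes, and the change is at most $C_v/R+1/D\le 2C_v/R$. ∎

## 5 A Mechanism Truthful for Both Sides

The graph $H$ gives each agent up to $D$ times too many partners. To turn it into a lottery over matchings, we use Kőnig's theorem: the edges of a bipartite graph of maximum degree at most $D$ can be properly colored with $D$ colors, in polynomial time.

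> **Algorithm 1: Random-Quota-DA$(\alpha,\eta)$**
>
> 1. Set $R=\lceil1/\eta\rceil$ and $D=\lceil R/\alpha\rceil$. Draw the shortfalls and set the quotas by (1).
> 2. Compute $H=P^*\cap S^*$.
> 3. Split each agent $v$ into one vertex per position. Attach $r_v$ *dummy* edges to its first position, each leading to a new leaf. Distribute the edges of $H$ at $v$ among its positions so that each position has degree at most $D$.
> 4. Properly color the edges with $D$ colors, and choose one color uniformly at random.
> 5. Output the edges of $H$ of that color. Close each position that has a dummy edge of that color.

Step 3 is possible because $r_v<D$ and $v$ has at most $DC_v-r_v$ edges in $H$. The running time is polynomial in the total capacity and in $D$, and $D\le 3/(\alpha\eta)$.

The formal version of Theorem 1 also covers coalitions.

**Theorem 6.** *For all $\alpha,\eta\in(0,1]$ and all capacities, Random-Quota-DA$(\alpha,\eta)$ is $(\alpha,D)$-stable and $\eta$-truthful for every agent. Moreover, a joint misreport by $k$ agents raises the expected utility of any member $v$ by at most $(2k-1)\eta\, C_v$.*

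Lemma 3 proves the incentive guarantees, and Lemma 4 proves stability.

**Lemma 3.** *A joint misreport by $k\ge1$ agents, including $v$, raises the expected utility of $v$ by at most $(2k-1)C_v/R$.*

**Lemma 4.** *Random-Quota-DA$(\alpha,\eta)$ is $(\alpha,D)$-stable.*

*Proof of Lemma 3.* Let $T$ be a prefix of the true list of $v$. Given the shortfalls, each edge of $H$ is output with probability exactly $1/D$, however the coloring was chosen.

If $v$ is truthful, then by (★) it has exactly $\min\{DC_v-r_v,|M_v\cap T|\}$ neighbors in $T$. So $\mathbb E|\mu(v)\cap T|$ equals $G_v(T)$ at the original profile.

Under any report, the neighbors of $v$ lie in its menu and number at most $DC_v-r_v$. So $\mathbb E|\mu'(v)\cap T|$ is at most $G_v(T)$ at the manipulated profile.

Pass from one profile to the other by changing one report at a time. By Theorem 5, the report of $v$ changes $G_v(T)$ by at most $C_v/R$, and each of the other $k-1$ reports changes it by at most $2C_v/R$. Lemma 1 completes the proof. ∎

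*Proof of Lemma 4.* Each position has at most one edge of the chosen color. So the output is a matching, and closed positions are empty. The endpoints of every edge of $H$ list each other, so the matching is individually rational. Only the first position of $v$ can be closed, and this happens with probability $\mathbb E[r_v]/D\le\alpha$.

We claim that, once closed positions are deleted, every blocking pair is an edge of $H$. This suffices, because $v$ has at most $DC_v$ edges in $H$.

Consider two agents who list each other and are not adjacent in $H$. One of them, say $v$, makes no offer to the other, say $x$. Then the menu of $v$ contains at least $q_v$ agents that it prefers to $x$. By (★), $v$ has exactly $q_v$ neighbors in $H$, and it prefers all of them to $x$.

Counting dummy edges, $v$ has $DC_v$ edges in total. Each of its positions therefore has degree exactly $D$ and sees every color. Hence each position of $v$ is either closed or filled by a partner that $v$ prefers to $x$, and the pair does not block. ∎

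## 6 Stronger Guarantees for Students

In this section every student has one position.

### 6.1 Exact Truthfulness for Students

Our first variant replaces the enlarged market by a random submarket. In effect, the mechanism imposes on arbitrary preferences the kind of randomness that [IM05] assumes of them.

> **Algorithm 2: Thinned-DA$(\alpha,\eta)$**
>
> 1. Set $R=\lceil1/\eta\rceil$ and $p=\alpha/R$. Draw $r$ uniformly from $\{0,\dots,R-1\}$.
> 2. Let each student participate independently with probability $(1-p)^r$.
> 3. Keep each student–school pair independently with probability $p$.
> 4. Run student-proposing deferred acceptance on the participants and the kept pairs.

**Theorem 7.** *Thinned-DA$(\alpha,\eta)$ is truthful for students for every outcome of its coins, and is $\eta$-truthful for schools. Each student participates with probability at least $1-\alpha$. The expected number of blocking pairs of the original market that involve participants is $O(n/(\alpha\eta))$.*

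*Proof.* The coins do not depend on the reports, so truthfulness for students follows from [DF81, Rot82]. Also $(1-p)^r\ge1-pR=1-\alpha$.

*Schools.* Fix a school $u$, a prefix $T$ of its true list, and the other reports. For a set $W$ of participants, run deferred acceptance on the kept pairs, but let $u$ hold every proposer in $T$ and reject all others. Let $N(W,T)$ be the set that $u$ finally holds, and put
$$f(W)=\min\{C_u,|N(W,T)|\}.$$
Let $Z$ be the set of students outside $T$ whose pair with $u$ is kept. Lemma 5 in Appendix A gives three facts:

- $f$ is monotone in $W$.
- Every report gives $u$ at most $f(W)$ students of $T$.
- The truthful report gives $u$ at least $f(W\setminus Z)$ students of $T$.

In the run that defines $f$, a proposal to $u$ from outside $T$ is rejected at once and affects nobody else. So $f$ is determined by the coins of the other pairs. The set $Z$ is therefore independent of $f$ and $W$, and it contains each student outside $T$ independently with probability $p$.

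Let $W_r$ include each student independently with probability $(1-p)^r$, and put $\varphi(r)=\mathbb E f(W_r)$. If we remove $Z$ from $W_r$, and also remove each student of $T$ independently with probability $p$, we obtain a set distributed as $W_{r+1}$. By monotonicity, $\mathbb E f(W_r\setminus Z)\ge\varphi(r+1)$. The expected gain in students of $T$ is thus at most
$$\frac1R\sum_{r=0}^{R-1}\big(\varphi(r)-\varphi(r+1)\big)\le\frac{C_u}{R},$$
and Lemma 1 applies.

*Blocking pairs.* Condition on the participants. For an individually rational matching $\nu$ of the participants, let $b(\nu)$ be the number of its blocking pairs that involve participants. The matching $\nu$ is stable in the thinned market exactly when its own pairs are kept and these $b(\nu)$ pairs are not. Hence
$$\Sigma(p)=\sum_\nu p^{|\nu|}(1-p)^{b(\nu)}$$
is the expected number of stable matchings of the thinned market. By Lemma 6 in Appendix A, $\Sigma(p)\le\kappa^n$ for every $p$, where $\kappa$ is an absolute constant.

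The output $\mu$ is stable in the thinned market, and $(1-p)e^{p/2}\le1-p/2$. Therefore
$$\mathbb E\,e^{p\,b(\mu)/2}\le\sum_\nu p^{|\nu|}(1-p/2)^{b(\nu)}\le2^n\,\Sigma(p/2)\le(2\kappa)^n.$$
Jensen's inequality gives $\mathbb E\,b(\mu)\le 2n\ln(2\kappa)/p=O(n/(\alpha\eta))$. ∎

### 6.2 Setting Aside Only Seats

Our second variant uses admission thresholds and empty seats, as in [KMRW15]. Here we take the capacities to be public. Let $C_{\max}$ and $C_{\min}$ be the largest and smallest school capacities, and put $\rho=C_{\max}/C_{\min}$. Set
$$R=\lceil2/\eta\rceil,\qquad p=\frac{\alpha}{\rho(R+1)},\qquad c_u(r)=C_u-r\,p\,C_{\max}\quad(0\le r\le R+1).$$
All the numbers $c_u(r)$ are nonnegative.

Given an integer vector $\tau$, school $u$ *admits* the first $\tau_u$ students on its list. Set $x_{au}(\tau)=p(1-p)^{k-1}$ if $u$ is the $k$-th school on the list of $a$ that admits her. Set $x_{au}(\tau)=0$ for all other pairs.

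The *load* $F_u(\tau)=\sum_a x_{au}(\tau)$ is nondecreasing in $\tau_u$ and nonincreasing in the other coordinates. Call $\tau$ *$r$-feasible* if $F_u(\tau)\le c_u(r)$ for all $u$. The zero vector is $r$-feasible, and $r$-feasible vectors are closed under coordinatewise maximum, so there is a greatest one.

To find it, start from the full lists and repeatedly decrement the coordinate of an overloaded school. By monotonicity of the loads, the current vector always dominates every feasible vector. At the greatest vector, maximality gives
$$F_u(\tau)>c_u(r)-p\quad\text{unless $u$ admits its whole list,}\tag{2}$$
because one more admission raises $F_u$ by at most $p$ and raises no other load.

> **Algorithm 3: Soft-Threshold-DA$(\alpha,\eta)$**
>
> 1. Draw $r$ uniformly from $\{1,\dots,R\}$, and publish the greatest $r$-feasible vector $\tau$.
> 2. Draw a matching that contains each pair $(a,u)$ with probability $x_{au}(\tau)$, and gives each school $\lfloor F_u\rfloor$ or $\lceil F_u\rceil$ students.

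Step 2 is the generalized Birkhoff–von Neumann decomposition [BCKM13].

**Theorem 8.** *Soft-Threshold-DA$(\alpha,\eta)$ is individually rational and $\eta$-truthful for every agent. A school that does not admit its whole list has at most $\alpha C_u$ empty seats in expectation, and never more than $\lceil\alpha C_u\rceil$. For each student, the expected number of schools that admit her and that she prefers to her assignment is at most $4\rho/(\alpha\eta)$.*

A school admits every student that it prefers to an enrolled student. So the last bound covers all blocking pairs with filled seats. It also covers all blocking pairs at schools with more than $\lceil\alpha C_u\rceil$ empty seats.

*Proof.* Individual rationality is immediate. By (2), a school that does not admit its whole list satisfies
$$C_u-F_u<(R+1)pC_{\max}\le\alpha C_u.$$
A student misses her $k$ favorite admitting schools with probability $(1-p)^k$. Summing over $k\ge1$ gives at most $1/p\le4\rho/(\alpha\eta)$.

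For truthfulness, fix an agent and a prefix $T$ of its true list. Let $\bar\tau(r)$ be the greatest $r$-feasible vector when this agent lists nobody. It is nonincreasing in $r$.

*The agent is a student $a$.* She adds between $0$ and $p$ to each load. So under every report, $\bar\tau(r+1)\le\tau\le\bar\tau(r)$. Let $K(r)$ be the number of schools in $T$ that admit her at $\bar\tau(r)$, and put $g(r)=1-(1-p)^{K(r)}$. Any report places her in $T$ with probability at most $g(r)$. The truthful report does so with probability at least $g(r+1)$. Averaging over $r$ bounds her gain by $1/R$.

*The agent is a school $j$.* We claim that under every report,
$$\bar\tau(r)\le\tau\le\bar\tau(r-1)\quad\text{in all coordinates other than } j.$$
The first inequality holds because $\bar\tau(r)$, in which $j$ admits nobody, is $r$-feasible.

For the second, reset $\tau_j$ to $0$. An entry $x_{au}$ with $u\ne j$ changes only if $j$ admitted $a$ and she ranks $j$ above $u$. It then rises by $p\,x_{au}/(1-p)\le p\,x_{aj}$. So each other load rises by at most $pF_j\le pC_{\max}$, and the new vector is $(r-1)$-feasible. This proves the claim.

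Let $y(r)$ be the load that $j$ would receive by admitting exactly $T$ while the other schools use $\bar\tau(r)$. It is nondecreasing in $r$. By the claim, any report gives $j$ at most $\min\{c_j(r),y(r)\}$ students of $T$ in expectation.

When truthful, $j$ either admits all of $T$, or admits a proper prefix of $T$ and satisfies (2). In both cases it receives at least $\min\{c_j(r),y(r-1)\}-p$ students of $T$ in expectation. Since $c_j(r)\le C_j$, its gain is at most
$$p+\min\{C_j,y(r)\}-\min\{C_j,y(r-1)\}.$$
The average over $r$ is at most $p+C_j/R\le\eta C_j$. Lemma 1 completes the proof. ∎

## 7 Conclusions

Approximate truthfulness for both sides of a matching market needs neither random preferences nor large capacities. It is enough to close a position of each agent with probability $\alpha$ and to tolerate $O(1/(\alpha\eta))$ blocking pairs per position. For fixed $\eta<1/2$, this rate cannot be improved.

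The guarantee is informative when agents have many more than $1/(\alpha\eta)$ acceptable partners per position. With shorter lists it says little, since our main mechanism matches any given pair with probability at most $1/D$.

Two quantitative questions remain open. We have not determined the optimal dependence on $\eta$. Also, if blocking pairs at closed positions are counted, then for fixed $\eta<1/2$ our bounds on the expected number per student are $\Omega(1)$ and $O(\sqrt m)$ (Remarks 2 and 1).

## A Proofs of Matching Lemmas

We use the notation of Section 6.1, with the kept pairs fixed.

**Lemma 5.** *The function $f$ is monotone. With participants $W$, any report gives $u$ at most $f(W)$ students of $T$, and the truthful report gives it at least $f(W\setminus Z)$.*

*Proof.* For a set $Y$ of students, run deferred acceptance with $u$ holding all proposers in $Y$ and rejecting the rest. Let $\Pi(W,Y)$ be the set of proposals made, and let $N(W,Y)$ be the set that $u$ finally holds.

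Grounds for a rejection persist as more proposals arrive. So $\Pi(W,Y)$ is the smallest set of proposals closed under the following rules. Each student in $W$ proposes to her first kept school. After a proposal, she proposes to her next kept school if either

- the proposal was to $u$ and she is outside $Y$, or
- it was to a school $u'\ne u$ that does not list her or has $C_{u'}$ better proposals.

It follows that $\Pi(W,Y)$ grows when $W$ grows or $Y$ shrinks. In particular, $f$ is monotone.

We next show that
$$|N(W,Y)|\le|N(W,Y')|\qquad\text{whenever } Y\subseteq Y'.\tag{3}$$
Since $\Pi(W,Y)\supseteq\Pi(W,Y')$, every school other than $u$ holds at least as many students under $Y$. Every student who exhausts her list under $Y'$ also does so under $Y$. All remaining participants are held by $u$, which proves (3).

Suppose that some report gives $u$ the set $Q$. In that run, $u$ rejects only students outside $Q$. So all proposals of the run lie in $\Pi(W,Q)\subseteq\Pi(W,Q\cap T)$. Hence $Q\cap T\subseteq N(W,Q\cap T)$. By (3) and $|Q|\le C_u$, we get $|Q\cap T|\le f(W)$.

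Now let $Q$ be the truthful outcome. If $|Q\cap T|=C_u$, there is nothing to prove. Otherwise $u$ never rejected a student of $T$, since that would require $C_u$ better proposers, all in $T$.

In the run that defines $\Pi(W\setminus Z,T)$, only students of $T$ can propose to $u$, so $u$ rejects nobody. Every rule used in that run is thus also a rule of the truthful run. Each student in $N(W\setminus Z,T)$ therefore proposes to $u$ in the truthful run, and belongs to $Q\cap T$. ∎

**Lemma 6.** *There is an absolute constant $\kappa$ such that every many-to-one market with at most $n$ students has at most $\kappa^n$ stable matchings.*

*Proof.* Karlin, Oveis Gharan and Weber [KOW18] prove this bound for one-to-one markets with $n$ agents per side and complete strict lists. We reduce to that case using two standard facts [RS90]. First, splitting schools into ordered seats puts the stable matchings in bijection with those of a one-to-one market. Second, all stable matchings of a one-to-one market match the same agents.

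Restrict to those agents, of whom there are equally many, and at most $n$, on each side. Complete their lists by appending the missing partners at the bottom. Every stable matching remains stable, so the bound of [KOW18] applies. ∎

## B Truthful Mechanisms Must Allow Closed Positions and Blocking Pairs

We first prove the formal version of Theorem 2. The construction enlarges the familiar four-agent cycle so that it withstands $B$ blocking pairs per agent.

**Theorem 9.** *Let $0\le\eta<1/2$, let $\gamma=1/2-\eta$, and let $B\ge0$ be an integer. Consider one-to-one markets with $n\ge4(2B+1)/\gamma$ agents per side. Every $(\alpha,B)$-stable mechanism that is $\eta$-truthful for both sides has*
$$\alpha\ge\frac{\gamma^2}{32(2B+1)}.$$
*This holds even if $\alpha$ bounds only the expected fraction of agents whose position is closed.*

*Proof.* Put $t=\lceil(2B+1)/\gamma\rceil$ and $s=t+2B+1$. Then $s\le2(2B+1)/\gamma$ and $s/(2t)\le 1/2+\gamma/2$.

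A *block* consists of four groups $V_0,\dots,V_3$ of $s$ agents each, with indices modulo $4$. Even groups are students and odd groups are schools. Each group has a fixed order, which everyone uses to rank its members. Members of $V_i$ list $V_{i+1}$, then $V_{i-1}$, and nobody else.

Call a member of $V_i$ *happy* if it is matched into $V_{i+1}$. Every matched pair has exactly one happy member, so at most $2s$ agents of a block are happy. Call the first $t$ agents of each group *senior*. A member of $V_i$ is *picky* if it reports only $V_{i+1}$.

**Claim.** If exactly one agent $j$ of a block is picky, $j$ is senior, and no position in the block is closed, then $j$ is happy.

By symmetry, let $j\in V_0$, and suppose that $j$ is not happy. Then $j$ is unmatched, so some agent $x\in V_1\cup V_3$ is also unmatched.

- If $x\in V_3$, every unhappy member of $V_2$ blocks with $x$. So at most $B$ members of $V_2$ are matched into $V_1$.
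- If $x\in V_1$, every unhappy member of $V_0$ blocks with $x$. So at least $s-B$ members of $V_1$ are matched into $V_0$.

In both cases, at least $s-B$ members of $V_1$ are unmatched or matched into $V_0$. At most $t-1$ of them have a partner ranked above $j$. Thus $j$ is in at least $s-B-(t-1)=B+2$ blocking pairs. This contradiction proves the claim.

Form $\lfloor n/(2s)\rfloor\ge n/(4s)$ disjoint blocks, and let all other agents list nobody. In each block, independently, make one uniformly random senior agent picky.

Fix a block and condition on the reports in the other blocks. Apply truthfulness to a senior agent $j$ whose true list is the full one, with utility $1$ on its favorite group and $0$ elsewhere. This gives
$$\Pr[j\text{ happy}\mid j\text{ picky}]\le\Pr[j\text{ happy when nobody in the block is picky}]+\eta.$$
Average over the $4t$ senior agents. The picky agent is then happy with probability at most
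$$\frac{2s}{4t}+\eta\le1-\frac\gamma2.$$
By the claim, the block has a closed position with probability at least $\gamma/2$.

Summing over the blocks, on some profile the expected number of closed positions is at least $\gamma n/(8s)$. There are $2n$ agents, so $\alpha\ge\gamma/(16s)\ge\gamma^2/(32(2B+1))$. ∎

**Remark 2.** Take $B=0$, and replace "has a closed position" by "has a blocking pair". The same proof shows that every individually rational mechanism that is $\eta$-truthful for both sides has $\Omega(\gamma^2n)$ expected blocking pairs on some profile.

Finally, large capacities do not remove the need for blocking pairs with filled seats. The notion of [KMRW15] forbids all such pairs. It also forbids blocking pairs at *under-enrolled* schools, meaning those with fewer than $(1-\alpha)C_u$ students. The following example uses the kind of market power studied by Azevedo [Aze14].

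**Example 1.** Let $\alpha<1/4$. Two schools $u$ and $u'$ have $4k$ seats each, and two groups of students $X$ and $X'$ have $3k$ members each. School $u$ ranks $X$ above $X'$, and $u'$ does the reverse. Students in $X$ prefer $u'$, and students in $X'$ prefer $u$. Everyone is acceptable. We consider individually rational matchings that are stable in the sense of [KMRW15].

Under truthful reports, $u$ gets no student of $X$. Suppose that it gets $x\ge1$ of them. They prefer $u'$, so $u'$ is not under-enrolled and has more than $3k$ students. More than $x$ of these are in $X'$. Then $u$ has fewer than $3k$ students, so it is under-enrolled and blocks with them.

Now let $u$ list only $X$. It is then under-enrolled, so no student of $X$ is unmatched. Every student of $X'$ is at $u'$, since otherwise she would block with either a filled seat or an under-enrolled school. This leaves at most $k$ seats at $u'$ for $X$, so $u$ gets at least $2k$ students of $X$.

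With utility $1$ on $X$ and $0$ on $X'$, school $u$ gains at least $1/2$ per seat, for every $k$.
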